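\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sampling determinantal spanning forests of a graph with an arbitrary connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

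\begin{abstract}
We sample the determinantal measure on cycle-rooted spanning forests of a graph with a $U(1)$-connection, with no restriction on the holonomy, approximately in nearly linear time and exactly by random walks. For signed graphs, and in particular for weighted spanning trees, we reduce exact sampling to a minimum cost flow problem on a double cover, which gives an exact sampler running in almost linear time.
\end{abstract}

\maketitle

\section{Introduction}

The matrix tree theorem expands a minor of the Laplacian of a weighted graph as a sum over spanning trees. After normalization, the terms of this sum form a probability measure, the \emph{random spanning tree}. It is a determinantal measure, so it can be sampled by linear algebra, but much faster methods exist that use the structure of the graph.

A \emph{connection} on a graph assigns a complex number of modulus one to each oriented edge, with opposite orientations receiving inverse numbers. The product along a cycle $\gamma$ is the \emph{holonomy} $e^{i\theta_\gamma}$. A connection twists the Laplacian into the \emph{connection} (or \emph{magnetic}) \emph{Laplacian} $\Delta$. We allow a graph to have \emph{legs}, that is to say edges with a single endpoint, which contribute a diagonal term to $\Delta$.

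Forman~\cite{For} and Kenyon~\cite{Ken} expanded $\det\Delta$ as a sum over \emph{cycle-rooted spanning forests}. These are the spanning subgraphs $F$ in which every component is a tree together with one more edge, which is either a leg or closes a cycle. If $c_e$ denotes the weight of an edge $e$, the resulting probability measure is
\begin{equation}
\mu(F)=\frac{1}{\det\Delta}\prod_{e\in F}c_e\prod_{\gamma\subset F}(2-2\cos\theta_\gamma).
\label{eq:mu}
\end{equation}
Kassel and Kenyon~\cite{KK} used $\mu$ to construct random curves on surfaces. Samples from $\mu$ also give sparsifiers and preconditioners for $\Delta$~\cite{FB1}, as well as estimators for angular synchronization~\cite{JABT}.

A connection with values $\pm1$ is a \emph{signed graph}, or equivalently a double cover. In this case every cycle of $F$ has weight $4$, and the expansion of $\det\Delta$ is due to Zaslavsky~\cite{Zas}. The same weighted count computes the volume of the tropical Prym variety of the cover (see~\cite{LZ} for free covers and~\cite{GZ} for dilated ones).

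\subsection*{The known samplers}
A random spanning tree of a graph with $m$ edges can be sampled exactly by Wilson's cycle-popping algorithm~\cite{Wil}. Schild~\cite{Sch} gave an exact sampler running in time $m^{1+o(1)}U^{o(1)}$, where $U$ is the ratio of the largest weight to the smallest. Anari, Liu, Oveis Gharan, Vinzant, and Vuong~\cite{ALOVV} gave an approximate sampler running in nearly linear time.

Kassel and Kenyon~\cite{KK} extended Wilson's algorithm to the measure~\eqref{eq:mu}. When the random walk closes a cycle $\gamma$, the cycle is kept with probability $1-\cos\theta_\gamma$ and erased otherwise. This only makes sense if
\begin{equation}
\cos\theta_\gamma\geq0\quad\text{for every cycle }\gamma.
\label{eq:weak}
\end{equation}
Connections satisfying~\eqref{eq:weak} are called \emph{weakly inconsistent}, and for them the running time is analyzed in~\cite{FB2}. The condition is restrictive. For example, it fails for every signed graph having a negative cycle. When it fails, \cite{FB1} and~\cite{JABT} sample from a measure with truncated cycle weights and reweight the result, which can be exponentially inefficient (see Example~\ref{ex:cap}). The alternative is a general-purpose method for determinantal measures, such as that of~\cite{HKPV}, which relies on linear algebra with $\Delta$. This leaves the problem of finding fast samplers for $\mu$ that do not require~\eqref{eq:weak}.

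\subsection*{Our results}
We remove the condition~\eqref{eq:weak}. Denote by $\vol(G)$ the sum of the weighted degrees of $G$, and by $q\geq0$ the smallest total weight of the legs at a vertex.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $G$ be a weighted graph with $n$ vertices and $m\geq2$ edges, equipped with any connection for which $\Delta$ is invertible.
\begin{enumerate}
\item The measure $\mu$ can be sampled within total variation distance $\ep$ in $O(m\log m\log(m/\ep))$ arithmetic operations.
\item The measure $\mu$ can be sampled exactly using random walks of expected total length at most $2(1+\ln n)\vol(G)\min\{q^{-1},\tr\Delta^{-1}\}$.
\item If $G$ is a signed graph with integer weights in $[1,U]$, then $\mu$ can be sampled exactly in expected time $m^{1+o(1)}\log^{O(1)}(2U)$.
\end{enumerate}
\end{theorem}

For the first part we adapt the method of~\cite{ALOVV}, and what has to be shown is that a basis exchange can still be made in logarithmic time. The second part implements the sequential algorithm of~\cite{HKPV} by random walk excursions. Up to a logarithm, it matches the bound $\vol(G)/q$ that holds for cycle-popping under~\eqref{eq:weak}.

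The third part comes from a description of $\mu$ as the law of a ground state (see Theorem~\ref{thm:A}). In the energy $\langle\xi,\Delta\xi\rangle$, we replace the square on each edge by its piecewise-linear interpolation along an independently shifted grid. The resulting convex function has a unique minimizer, and the edges on which the minimizer sits at a corner form a forest whose law is exactly $\mu$. This holds for the determinantal measure of any real matrix. For a signed graph, the minimizer is found by a minimum cost flow computation on the double cover (see Theorem~\ref{thm:B}). To our knowledge this reduction is new even for spanning trees, where it replaces the factor $U^{o(1)}$ in Schild's bound by a power of $\log U$.

The proof of Theorem~\ref{thm:A} tiles a torus by parallelotopes indexed by bases, and tilings of this kind have a long history. They appear in the geometric proof of the matrix tree theorem in~\cite{ABKS}, and McDonough~\cite{McD} constructed periodic tilings in which the volumes are squares of minors. Sampling a basis by locating a random point in a zonotopal tiling was used in~\cite{DF} and~\cite{GBV}, where the point is produced by a Markov chain, and in~\cite{BBY}, where it is produced from a presentation of the Jacobian group. In our construction the only randomness is one uniform number per edge, and no determinant or normal form is computed.

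We do not obtain an exact sampler in almost linear time for every complex connection. Theorem~\ref{thm:A} uses the order on $\RR$, and we do not know a complex analogue.

\section{Setup and notation}

This section fixes our conventions for connections and determinantal measures, and states the results on Markov chains and flows that we use.

\subsection{Graphs, connections, and double covers}

A \emph{graph} $G$ has a finite set $V$ of $n$ vertices and a finite set $E$ of $m$ edges, with weights $c_e>0$. Loops and multiple edges are permitted, and legs are counted among the edges. An edge that is not a leg has two orientations $e$ and $\bar e$, even if it is a loop. A leg has one orientation, pointing away from its endpoint. The \emph{degree} $d_x$ of a vertex $x$ is the total weight of the oriented edges leaving $x$, and $q_x$ is the total weight of the legs at $x$. We set
\[
\vol(G)=\sum_{x\in V}d_x,\qquad q=\min_{x\in V}q_x.
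\]

A \emph{connection} assigns to each oriented edge $e$ other than a leg a number $\ph_e\in\CC$ with $|\ph_e|=1$ and $\ph_{\bar e}=\ph_e^{-1}$. We define linear forms on $\CC^V$ by
\[
b_e\xi=\begin{cases}\xi_x-\ph_e\xi_y,& e\text{ goes from }x\text{ to }y,\\ \xi_x,& e\text{ is a leg at }x.\end{cases}
\]
Reversing an edge multiplies its form by a number of modulus one, and such factors do not affect anything below. Choose an orientation of each edge, let $B$ be the $m\times n$ matrix with rows $b_e$, and let $C$ be the diagonal matrix of weights. The \emph{connection Laplacian} is $\Delta=B^*CB$. Explicitly,
\begin{equation}
(\Delta\xi)_x=d_x\xi_x-\sum_{e:x\to y}c_e\ph_e\xi_y.
\label{eq:laplacian}
\end{equation}
We always assume that $\Delta$ is invertible, or equivalently that $B$ has rank $n$.

We call $G$ a \emph{signed graph} if $\ph_e=\pm1$ for all $e$. A signed graph without legs has a \emph{double cover} $\tG$. It has two vertices $x^\pm$ over each $x\in V$, and an edge from $x$ to $y$ of sign $\sigma$ lifts to the edges $x^+y^\sigma$ and $x^-y^{-\sigma}$. We denote by $\iota$ the involution exchanging $x^+$ and $x^-$.

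\begin{remark}\label{rem:loop}
A leg of weight $c$ and a loop of weight $c/4$ with $\ph=-1$ make the same contribution to $\Delta$ and to~\eqref{eq:mu}. We may therefore remove all legs when convenient. In terms of double covers, this is a form of the resolution of a dilated vertex by a loop used in~\cite{GZ}.
\end{remark}

\subsection{Determinantal measures and spanning forests}

Let $B$ be any real or complex matrix of rank $n$ with $n$ columns and rows $b_e$ indexed by $E$, let $C$ be a diagonal matrix with entries $c_e>0$, and let $\Delta=B^*CB$. For $F\subset E$, denote by $B_F$ the submatrix with rows in $F$. An $n$-element set $F$ is a \emph{basis} if $\det B_F\neq0$. By the Cauchy--Binet formula,
\begin{equation}
\mu(F)=\frac{|\det B_F|^2}{\det\Delta}\prod_{e\in F}c_e
\label{eq:dpp}
\end{equation}
is a probability measure on the bases. Its \emph{kernel} is the matrix $K=B\Delta^{-1}B^*C$. The matrix $C^{1/2}KC^{-1/2}$ is an orthogonal projection, and differentiating $\log\det\Delta$ with respect to $\log c_e$ shows that $\PP(e\in F)=K_{ee}$.

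For a graph with a connection, the measures~\eqref{eq:dpp} and~\eqref{eq:mu} agree by~\cite{For,Ken}. In particular, the bases are the cycle-rooted spanning forests in which every cycle has nontrivial holonomy.

\begin{example}
Let $G$ be connected, with trivial connection and a single leg. A basis consists of the leg and a spanning tree, and $\mu$ is the law of the random spanning tree.
\end{example}

\subsection{The down-up walk and minimum cost flows}

Let $\nu$ be a probability measure on the $k$-element subsets of $E$. A step of the \emph{down-up walk} removes a uniformly chosen element from the current set, and then adds an element with probability proportional to the measure of the resulting set.

\begin{theorem}[Theorem 1 of~\cite{ALOVV}]\label{thm:mix}
Suppose that the polynomial $\sum_S\nu(S)\prod_{e\in S}z_e$ is log-concave on the positive orthant. Started from any set in the support of $\nu$, the down-up walk is within total variation distance $\ep$ of $\nu$ after $O(k\log(k/\ep))$ steps.
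\end{theorem}

The hypothesis holds if the polynomial is \emph{stable}, meaning that it does not vanish when all $z_e$ lie in the open upper half-plane (see~\cite{ALOVV}).

Next, consider a directed graph with $M$ arcs, in which the arc $a$ goes from $s(a)$ to $t(a)$, and a function of the form
\begin{equation}
\Theta(\eta)=\sum_x\alpha_x\eta_x+\sum_a\beta_a\max\{\eta_{s(a)}-\eta_{t(a)}-\kappa_a,0\},\qquad\beta_a>0,
\label{eq:tension}
\end{equation}
where $\eta$ is a real function on the vertices.

\begin{theorem}[\cite{BCK,BNW}]\label{thm:flow}
Suppose that $\Theta$ is bounded below, and that its coefficients are dyadic rationals with $O(L)$ binary digits. A minimizer of $\Theta$ can be computed exactly in expected time $M^{1+o(1)}L^{O(1)}$.
\end{theorem}

Let us explain how this follows from the cited papers. Writing $\beta\max\{z,0\}=\max_{0\leq y\leq\beta}yz$, we see that minimizing $\Theta$ is the linear program dual to a minimum cost flow problem with capacities $\beta_a$, costs $\kappa_a$, and demands $\alpha_x$. An optimal flow $y$ is found in the stated time by the deterministic algorithm of~\cite{BCK}, which builds on~\cite{CKL}. By complementary slackness, $\eta$ is a minimizer if $\eta_{s(a)}-\eta_{t(a)}\leq\kappa_a$ whenever $y_a<\beta_a$, and $\eta_{s(a)}-\eta_{t(a)}\geq\kappa_a$ whenever $y_a>0$. Such an $\eta$ is obtained from shortest path distances in the residual graph, and these are computed in nearly linear expected time in~\cite{BNW}.

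\section{The sampling algorithms}

We now state our main result and construct the three samplers. In the first two parts, exact arithmetic operations and draws of a uniform real number have unit cost. In the third part we count bit operations, and the source of randomness is a fair coin.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph with $n$ vertices and $m\geq2$ edges, equipped with any connection for which $\Delta$ is invertible.
\begin{enumerate}
\item For $0<\ep<1/2$, the measure $\mu$ can be sampled within total variation distance $\ep$ in $O(m\log m\log(m/\ep))$ arithmetic operations.
\item The measure $\mu$ can be sampled exactly using random walks of expected total length at most
\[
2(1+\ln n)\vol(G)\min\{q^{-1},\tr\Delta^{-1}\}.
\]
Each step takes $O(\log m)$ operations, and the remaining work is $O(m\log m)$.
\item If $G$ is a signed graph with integer weights in $[1,U]$, then $\mu$ can be sampled exactly in expected time $m^{1+o(1)}\log^{O(1)}(2U)$.
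\end{enumerate}
\end{theorem}

The following example shows that truncating the cycle weights can change the measure drastically.

\begin{example}\label{ex:cap}
Suppose that each vertex carries one leg and one loop with $\ph=-1$, both of weight one, and that there are no other edges. Under $\mu$, each vertex independently chooses its loop with probability $4/5$. The largest cycle weight available to cycle-popping is $2$, which gives probability $2/3$ instead. The two measures are asymptotically singular, and rejection sampling of the first from the second takes $(6/5)^n$ proposals on average.
\end{example}

\subsection{Basis exchange in logarithmic time}

In this subsection $G$ has no legs and $m>n$. Given a basis $F$, an \emph{exchange step} adds a uniformly chosen edge $e\notin F$, and then removes an edge $f$ from $S=F\cup\{e\}$ with probability proportional to $\mu(S\backslash\{f\})$.

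\begin{proposition}\label{prop:exchange}
After $O(m\log m)$ operations spent on finding and storing an initial basis, each exchange step can be made in $O(\log m)$ amortized operations.
\end{proposition}

\begin{proof}
The $n+1$ forms indexed by $S$ satisfy a linear relation $\sum_{f\in S}\lambda_fb_f=0$, which is unique up to scale. By Cramer's rule, $|\lambda_f|$ is proportional to $|\det B_{S\backslash\{f\}}|$. Equation~\eqref{eq:dpp} then shows that $f$ has to be removed with probability proportional to $|\lambda_f|^2/c_f$.

We store $F$ as a spanning forest $T$ together with one \emph{extra edge} for each tree of $T$. Let $X$ consist of $e$ and the extra edges of the trees containing the endpoints of $e$. There are $j\in\{1,2\}$ such trees, and $X$ has $j+1$ elements. In each of these trees, take the smallest subtree containing the endpoints of the edges of $X$ that lie in it. Call these endpoints and the branch points of the subtrees the \emph{key vertices}. Their number $p$ is at most $10$, and they divide the subtrees into $p-j$ paths.

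Let $P$ be one of these paths, with consecutive oriented edges $f_1,\ldots,f_\ell$ leading from $x$ to $y$. The following sum telescopes:
\begin{equation}
b_P\xi:=\sum_{i=1}^\ell\ph_{f_1}\cdots\ph_{f_{i-1}}b_{f_i}\xi=\xi_x-\ph_{f_1}\cdots\ph_{f_\ell}\xi_y.
\label{eq:series}
\end{equation}
The forms $b_P$ and the forms of the edges of $X$ are $p+1$ linear forms in the values at the $p$ key vertices. Given the products of $\ph$ along the paths, we find a nontrivial relation among them in $O(1)$ operations. Substituting~\eqref{eq:series} turns it into a nontrivial relation among the forms indexed by $S$, which we may take to be $\lambda$. In particular, $|\lambda_f|$ is equal to a known constant $|\lambda_P|$ along each path $P$. We can therefore choose $f$ in two stages. First we choose a path $P$ with weight $|\lambda_P|^2\sum_{f\in P}c_f^{-1}$, or an edge $f\in X$ with weight $|\lambda_f|^2c_f^{-1}$. If a path was chosen, we then choose one of its edges with probability proportional to $c_f^{-1}$.

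We keep $T$ in a link-cut tree~\cite{ST}, with each tree rooted at an endpoint of its extra edge. This structure supports linking, cutting, finding and changing the root, and finding least common ancestors in $O(\log m)$ amortized operations. In the same time it returns the sum of $c_f^{-1}$ or the product of $\ph_f$ along a path (reversal conjugates the product), and finds the edge of a path at which the partial sums of $c_f^{-1}$ cross a given value. The key vertices, the paths, and $f$ are found using $O(1)$ such queries. To update the structure, we cut $f$ if it lies in $T$, and then go through the edges of $X\backslash\{f\}$, linking each one that joins two different trees. Since $S\backslash\{f\}$ is a basis, exactly one unlinked edge remains for each affected tree, and we re-root the tree at an endpoint of this edge.

It remains to find an initial basis. Choose a spanning tree of each component of $G$, and compute the product of $\ph$ from its root to every vertex. This gives the holonomies of all fundamental cycles in $O(m)$ operations. Since $\Delta$ is invertible, each component has a fundamental cycle with nontrivial holonomy, and we add the corresponding edge.
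\end{proof}

\subsection{Excursions and contractions}

We now allow legs. The \emph{random walk} on $G$ leaves a vertex $x$ along an oriented edge $e$ with probability $c_e/d_x$, and it dies if $e$ is a leg. An \emph{excursion} from $x$ is a random walk started at $x$ and stopped when it first returns to $x$ or dies. We denote its number of steps by $\tau$.

\begin{definition}\label{def:trial}
An excursion is \emph{accepted} with probability $1/2$ if it dies, and with probability $(1-\cos\theta)/2$ if it returns and the product of $\ph$ along it is $e^{i\theta}$. To \emph{select an edge}, choose a uniform vertex $x$, run independent excursions from $x$ until one is accepted, and output the first edge of that excursion.
\end{definition}

\begin{lemma}\label{lem:select}
An edge $e$ is selected with probability $K_{ee}/n$. The expected number of steps is at most $2n^{-1}\vol(G)\min\{q^{-1},\tr\Delta^{-1}\}$.
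\end{lemma}

\begin{proof}
Write $g=\Delta^{-1}$ and fix $x$. For a walk started at $y$, take the product of $\ph$ up to its first visit to $x$, or zero if there is no such visit, and let $h_y$ be the expectation. Then $h_x=1$, and~\eqref{eq:laplacian} shows that $\Delta h$ vanishes away from $x$. Hence $h_y=g_{yx}/g_{xx}$. For an oriented edge $e$ leaving $x$, set
\[
a(e)=\begin{cases}c_e\bigl(g_{xx}-\re(\ph_eg_{yx})\bigr),& e\text{ goes from }x\text{ to }y,\\ c_eg_{xx},& e\text{ is a leg.}\end{cases}
\]
The probability that an excursion from $x$ starts with $e$ and is accepted is $a(e)/(2d_xg_{xx})$. The sum of $a(e)$ over the oriented edges leaving $x$ is $\re(\Delta g)_{xx}=1$. Therefore an excursion is accepted with probability $1/(2d_xg_{xx})$, and the first accepted excursion starts with $e$ with probability $a(e)$. Expanding $K_{ee}=c_eb_egb_e^*$, we find that $K_{ee}=a(e)$ for a leg and $K_{ee}=a(e)+a(\bar e)$ for any other edge, including a loop. This proves the first claim.

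By Wald's identity, the expected number of steps given $x$ is $2d_xg_{xx}\EE_x\tau$. Reversing paths shows that the expected number of steps that an excursion takes from a vertex $y$ is equal to $d_y/d_x$ times the probability that a walk started at $y$ visits $x$. Hence $\EE_x\tau\leq\vol(G)/d_x$, and averaging over $x$ gives the bound $2n^{-1}\vol(G)\tr\Delta^{-1}$.

Suppose now that $q>0$, and let $g^0$ be the inverse of the Laplacian of the trivial connection. Expand $d_xg_{xx}$ and $d_xg^0_{xx}$ as sums over closed walks at $x$. The terms of the second sum are the absolute values of the terms of the first, so $g_{xx}\leq g^0_{xx}$. A walk started at $x$ makes $d_xg^0_{xx}$ excursions from $x$ on average, so its expected lifetime is
\[
d_xg^0_{xx}\EE_x\tau=\sum_yg^0_{xy}d_y.
\]
The Laplacian of the trivial connection is symmetric and sends the constant function $1$ to $(q_x)$. Hence $\sum_xq_xg^0_{xy}=1$ for every $y$, and
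\[
\sum_xd_xg_{xx}\EE_x\tau\leq\sum_{x,y}g^0_{xy}d_y\leq q^{-1}\vol(G).\qedhere
\]
\end{proof}

For an edge $e$ with $b_e\neq0$, we define the \emph{contraction} $G/e$ by restricting the remaining forms to the hyperplane $b_e\xi=0$. If $e$ goes from $x$ to $y\neq x$, we substitute $\xi_x=\ph_e\xi_y$, which merges $x$ into $y$ and changes the connection on the edges at $x$. If $e$ is a leg or a loop at $x$, we substitute $\xi_x=0$. This removes $x$ together with its legs and loops, and turns the other edges at $x$ into legs at their second endpoints. In both cases, $G/e$ is a graph with a connection, with $n-1$ vertices and an invertible Laplacian.

\begin{proposition}\label{prop:walk}
Select an edge, contract it, and repeat until no vertices remain. The set of selected edges has law $\mu$, and the expected total number of steps is at most $2(1+\ln n)\vol(G)\min\{q^{-1},\tr\Delta^{-1}\}$.
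\end{proposition}

\begin{proof}
The first claim is the chain rule of~\cite{HKPV}, and we include the argument. Let $F$ have law $\mu$, and let $e$ be a uniform element of $F$. By Lemma~\ref{lem:select}, $e$ has the law of the first selected edge. Given $e$, the set $F$ has law $\mu$ conditioned on containing $e$. For such $F$, the determinant of $B_F$ is, up to sign, a fixed multiple of the determinant of the forms of $F\backslash\{e\}$ restricted to the hyperplane $b_e\xi=0$. Hence $F\backslash\{e\}$ is distributed according to the measure~\eqref{eq:dpp} of $G/e$, and we conclude by induction on $n$.

Contraction does not increase $\vol(G)$ and does not decrease $q$. It also does not increase $\tr\Delta^{-1}$, because
\[
(\Delta^{-1})_{xx}=\max_{\xi\neq0}\frac{|\xi_x|^2}{\sum_ec_e|b_e\xi|^2},
\]
and for each surviving vertex the maximum is now taken over a subspace. We sum the bound of Lemma~\ref{lem:select} over graphs with $n,n-1,\ldots,1$ vertices, and use $1+1/2+\cdots+1/n\leq1+\ln n$.
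\end{proof}

\subsection{Determinantal measures as ground states}

In this subsection, $B$ is an arbitrary \emph{real} $m\times n$ matrix of rank $n$, and $\mu$ is the measure~\eqref{eq:dpp}.

\begin{definition}
For $u\in\RR$, let $Q_u:\RR\to\RR$ be the convex function that is equal to $t^2/2$ at the points $t\in u+\ZZ$ and is affine between consecutive ones. For $u\in\RR^E$, the \emph{interpolated energy} is
\[
\Phi_u(\xi)=\sum_{e\in E}c_eQ_{u_e}(b_e\xi),\qquad\xi\in\RR^n.
\]
An element $e\in E$ is \emph{tight} at $\xi$ if $b_e\xi\in u_e+\ZZ$.
\end{definition}

\begin{theorem}\label{thm:A}
Let the $u_e$ be independent and uniform in $[0,1)$. Almost surely $\Phi_u$ has a unique minimizer, and the set $F(u)$ of elements that are tight at the minimizer is a basis. The law of $F(u)$ is $\mu$.
\end{theorem}

We first look at the smallest case.

\begin{example}
Consider one vertex of Example~\ref{ex:cap}, so that $\Phi_u(\xi)=Q_{u_1}(\xi)+Q_{u_2}(2\xi)$. The derivative is an increasing step function, and the minimizer is the point where it jumps over zero. The jumps due to the loop are twice as frequent as those due to the leg, and each of them is twice as large. This accounts for the probabilities $4/5$ and $1/5$.
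\end{example}

Let $\Omega=(-1/2,1/2)^E$. For a basis $F$, let $\mathbf 1_{F^c}$ be the indicator vector of $E\backslash F$, and let $I_{F^c}$ be the corresponding diagonal matrix. For $r\in\RR^E$, set
\begin{equation}
\xi(r)=-\Delta^{-1}B^TCr,\qquad\Psi_F(r)=(I_{F^c}-K)r-\tfrac12\mathbf 1_{F^c},
\label{eq:Psi}
\end{equation}
and note that $B\xi(r)=-Kr$.

\begin{lemma}\label{lem:tile}
Let $F$ be a basis, let $r\in\Omega$, and let $u\equiv\Psi_F(r)$ modulo $\ZZ^E$. Then $\xi(r)$ is the unique minimizer of $\Phi_u$, and its set of tight elements is $F$. Moreover, $u$ determines the pair $(F,r)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi(r)$ and $v=\Psi_F(r)$, so that $v_e\in u_e+\ZZ$. The slope of $Q_{u_e}$ between two consecutive points of $u_e+\ZZ$ is equal to their midpoint. If $e\in F$, then $b_e\xi=v_e$, so $e$ is tight, and the subdifferential of $Q_{u_e}$ at $b_e\xi$ is $b_e\xi+[-1/2,1/2]$. If $e\notin F$, then
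\begin{equation}
b_e\xi-v_e=\tfrac12-r_e\in(0,1),
\label{eq:floor}
\end{equation}
so $e$ is not tight, and the slope of $Q_{u_e}$ at $b_e\xi$ is $v_e+1/2=b_e\xi+r_e$. Therefore the subdifferential of $\Phi_u$ at $\xi$ is
\[
\{\Delta\xi+B^TCr':r'_e=r_e\text{ for }e\notin F,\ |r'_e|\leq1/2\text{ for }e\in F\}.
\]
The choice $r'=r$ gives zero. Since $F$ is a basis and $|r_e|<1/2$ for all $e$, zero is an interior point of this set, so $\xi$ is the unique minimizer.

It follows that $u$ determines $\xi$ and $F$. It then determines $r_e$ for $e\notin F$ through the slope of $Q_{u_e}$ at $b_e\xi$, and the remaining coordinates of $r$ through the equation $\Delta\xi+B^TCr=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We compute the Jacobian of $\Psi_F$. Write $K=BN$, where $N=\Delta^{-1}B^TC$. The rows of $I_{F^c}-K$ indexed by $F$ form the matrix $-B_FN$. Multiplying it on the left by $B_{F^c}B_F^{-1}$ and subtracting from the remaining rows turns these into the corresponding rows of the identity matrix. Hence, denoting by $C_F$ the diagonal matrix of the weights in $F$,
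\[
|\det(I_{F^c}-K)|=|\det(B_F\Delta^{-1}B_F^TC_F)|=\mu(F).
\]
By Lemma~\ref{lem:tile}, the maps $\Omega\to\RR^E/\ZZ^E$ induced by the $\Psi_F$ are injective and have disjoint images. The image indexed by $F$ has measure $\mu(F)$, and $F(u)=F$ on it. Since $\sum_F\mu(F)=1$, the images cover the torus up to a null set.
\end{proof}

The maps $\Psi_F$ are affine, so the proof also shows that the vector $r\in\Omega$ determined by a uniform $u$ is itself uniform. We use this fact below.

\subsection{Reduction to a flow on the double cover}

To compute $F(u)$, we need to work with finitely many digits of $u$ and finitely many corners of each $Q_{u_e}$, without changing the answer.

\begin{theorem}\label{thm:B}
Let $G$ be a signed graph without legs and with integer weights in $[1,U]$, and let $L_0=\lceil\log_2(256m^2U)\rceil$. There is an exact sampler for $\mu$ that runs in rounds $L=L_0,L_0+1,\ldots$ and has the following properties.
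\begin{enumerate}
\item Round $L$ minimizes one function of the form~\eqref{eq:tension} on the vertices of $\tG$, which is bounded below and has $O(mL)$ arcs and dyadic coefficients with $O(L)$ digits. The rest of the round takes time $mL^{O(1)}$.
\item The probability that the sampler continues past round $L$ is at most $2^{L_0-L}/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k_e=\lfloor\log_4c_e\rfloor$. Replace $b_e$ by $2^{k_e}b_e$ and $c_e$ by $4^{-k_e}c_e$. This does not change $\Delta$ or $\mu$, and now $1\leq c_e<4$. From now on, $B$, $C$, $K$, $\Phi_u$, and $\Psi_F$ refer to the rescaled data. Let $u\in[0,1)^E$ be uniform, with its binary digits generated as they are needed. We show how to compute $F(u)$, which has law $\mu$ by Theorem~\ref{thm:A}.

\medskip\noindent{\bf The inverse of $\Psi_F$.} Let $F$ be a basis and $v\in\RR^E$. The vector $r=\Psi_F^{-1}(v)$ is obtained by solving in turn
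\begin{equation}
B_F\xi=v_F,\qquad s_e=v_e+\tfrac12\ \text{ for }e\notin F,\qquad B^TCs=0,\qquad r=s-B\xi,
\label{eq:inverse}
\end{equation}
where the third equation determines $s_e$ for $e\in F$. Indeed, the last two equations give $\xi=\xi(r)$, and then the first two give $\Psi_F(r)=v$. Each component of $F$ has a single cycle, and this cycle is negative. Hence both linear systems are solved in $O(m)$ arithmetic operations, by eliminating leaves and going once around each cycle.

Before rescaling, the entries of $B_F^{-1}$ lie in $\{0,\pm1/2,\pm1\}$. Indeed, if $f$ lies on a cycle of $F$, then the column indexed by $f$ is equal to $\pm1/2$ on the component of $f$ and vanishes elsewhere. Otherwise, it is equal to $\pm1$ on the tree that $f$ separates from the cycle and vanishes elsewhere. After rescaling, the entries of $BB_F^{-1}$ are therefore at most $2\sqrt U$ in absolute value. It follows from~\eqref{eq:inverse} that, in the maximum norm, $B\xi$ is a $2n\sqrt U$-Lipschitz function of $v$, and $s_F$ is an $8m\sqrt U$-Lipschitz function of $v$. Since $r_e=s_e-v_e$ for $e\in F$ and $r_e=v_e+1/2-b_e\xi$ for $e\notin F$, both $r$ and $B\xi$ are $\Lambda$-Lipschitz functions of $v$, where
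\[
\Lambda=9mU.
\]

\medskip\noindent{\bf Description of a round.} In round $L$, let $u'$ be obtained by truncating each $u_e$ to $L$ binary digits. Let $Q'_e$ be the convex function that agrees with $Q_{u'_e}$ on $[u'_e-L,u'_e+L]$ and has corners only at the points $u'_e+i$ with $|i|<L$. Compute a minimizer $\xi$ of
\[
\Phi'(\xi)=\sum_ec_eQ'_e(b_e\xi).
\]
Set $F=\{e:b_e\xi\in u'_e+\ZZ\}$ and $j_e=\lfloor b_e\xi-u'_e\rfloor$. If $F$ is a basis and
\begin{equation}
\|\Psi_F^{-1}(u'+j)\|_\infty<\tfrac12-\Lambda2^{-L},
\label{eq:test}
\end{equation}
then output $F$. Otherwise, go on to the next round.

If~\eqref{eq:test} holds, then $\Psi_F^{-1}(u+j)\in\Omega$ by the Lipschitz bound, so $F=F(u)$ by Lemma~\ref{lem:tile}. Hence the sampler never outputs anything other than $F(u)$.

\medskip\noindent{\bf Lifting to the double cover.} Let $e$ go from $x$ to $y$ and have sign $\sigma$. Its term in $\Phi'$ is $W_e(\xi_x-\sigma\xi_y)$, where, up to an additive constant,
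\begin{equation}
W_e(t)=c_e2^{k_e}\Bigl[\bigl(u'_e-L+\tfrac12\bigr)t+\sum_{|i|<L}\max\{t-2^{-k_e}(u'_e+i),0\}\Bigr].
\label{eq:W}
\end{equation}
The leftmost slope of $W_e$ is negative and the rightmost is positive, so $W_e$ is bounded below. Following a standard device for problems with two variables per constraint (see~\cite{HMNT}), we define a function of $\eta:V(\tG)\to\RR$ by
\[
\Theta(\eta)=\sum_{e\in E}\bigl[W_e(\eta_{x^+}-\eta_{y^\sigma})+W_e(\eta_{y^{-\sigma}}-\eta_{x^-})\bigr].
\]
By~\eqref{eq:W}, it has the form~\eqref{eq:tension}, with $O(mL)$ arcs and dyadic coefficients having $O(L)$ digits. It is convex and invariant under $\eta\mapsto-\eta\circ\iota$, which exchanges the two terms in each bracket. Hence if $\eta$ minimizes $\Theta$, then so does $(\eta-\eta\circ\iota)/2$. On anti-invariant functions $\eta_{x^\pm}=\pm\xi_x$, we have $\Theta(\eta)=2\Phi'(\xi)$ up to a constant. Therefore any minimizer $\eta$ of $\Theta$ gives a minimizer $\xi_x=(\eta_{x^+}-\eta_{x^-})/2$ of $\Phi'$. Testing whether $F$ is a basis is a graph search, and~\eqref{eq:test} is checked exactly using~\eqref{eq:inverse}. This proves the first property.

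\medskip\noindent{\bf The probability of failure.} Let $F=F(u)$, and write $u+j=\Psi_F(r)$ with $r\in\Omega$ and $j\in\ZZ^E$. We claim that round $L$ succeeds if
\begin{equation}
\|r\|_\infty<\tfrac12-2\Lambda2^{-L}\quad\text{and}\quad\|Kr\|_\infty\leq L-2.
\label{eq:good}
\end{equation}
Indeed, $r'=\Psi_F^{-1}(u'+j)$ then satisfies $\|r'\|_\infty<1/2-\Lambda2^{-L}$. By Lemma~\ref{lem:tile}, $\xi(r')$ is the unique minimizer of $\Phi_{u'}$. Furthermore,
\[
\|B\xi(r')\|_\infty\leq\|Kr\|_\infty+\Lambda2^{-L}<L-1,
\]
so the convex functions $\Phi'$ and $\Phi_{u'}$ agree near $\xi(r')$. Hence $\xi(r')$ is also the unique minimizer of $\Phi'$. By Lemma~\ref{lem:tile} and Equation~\eqref{eq:floor}, the round recovers the pair $(F,j)$, and this pair passes the test~\eqref{eq:test}.

The vector $r$ is uniform in $\Omega$, so the first condition in~\eqref{eq:good} fails with probability at most $4m\Lambda2^{-L}$. For the second, let $\Pi=C^{1/2}KC^{-1/2}$. Then
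\[
(Kr)_e=\sum_f\Pi_{ef}(c_f/c_e)^{1/2}r_f
\]
is a sum of independent centered terms, and the term indexed by $f$ is at most $|\Pi_{ef}|$ in absolute value. Since $\Pi$ is an orthogonal projection, $\sum_f\Pi_{ef}^2\leq1$. By Hoeffding's inequality, the second condition fails with probability at most $2m\exp(-(L-2)^2/2)$, which is at most $2m2^{-L}$ because $L\geq8$. The total probability of failure is at most
\[
(36m^2U+2m)2^{-L}\leq2^{L_0-L}/6.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, we remove the legs by Remark~\ref{rem:loop}, and we may assume that $m>n$. The generating polynomial of $\mu$ is
\[
p(z)=\det\Bigl(\sum_ez_ec_eb_e^*b_e\Bigr)\big/\det\Delta.
\]
It does not vanish when all $z_e$ lie in the open lower half-plane, because the matrix then has negative definite imaginary part. The law of the complement $E\backslash F$ has generating polynomial $p(1/z)\prod_ez_e$, which is therefore stable. An exchange step for $F$ is exactly a step of the down-up walk for $E\backslash F$. By Theorem~\ref{thm:mix}, $O(m\log(m/\ep))$ steps suffice, and by Proposition~\ref{prop:exchange} each of them costs $O(\log m)$ amortized operations.

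The second part is Proposition~\ref{prop:walk}, and it remains to describe the bookkeeping. A vertex of a contracted graph is a class of original vertices. We store the classes in a union-find structure with union by size, recording the phase of each vertex relative to its parent. For each class, we keep its outgoing oriented edges in a balanced tree with subtree weights, and we join these trees when classes merge. A class on which $\xi$ has been set to zero is marked, and an edge entering it is treated as a leg. A step of the walk and a contraction then take $O(\log m)$ operations each.

For the third part, we remove the legs by Remark~\ref{rem:loop} and multiply all weights by $4$, which replaces $U$ by $4U$. By Theorems~\ref{thm:B} and~\ref{thm:flow}, the expected running time is at most
\[
\sum_{L\geq L_0}2^{L_0-L}m^{1+o(1)}L^{O(1)}=m^{1+o(1)}\log^{O(1)}(2U).\qedhere
\]
\end{proof}

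\begin{thebibliography}{ALOVV21}

\bibitem[ABKS14]{ABKS} Y.~An, M.~Baker, G.~Kuperberg, and F.~Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma \textbf{2} (2014).

\bibitem[ALOVV21]{ALOVV} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant, and T.-D.~Vuong, \emph{Log-concave polynomials IV: approximate exchange, tight mixing times, and near-optimal sampling of forests}, STOC 2021.

\bibitem[BBY19]{BBY} S.~Backman, M.~Baker, and C.~H.~Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[BNW22]{BNW} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen, \emph{Negative-weight single-source shortest paths in near-linear time}, FOCS 2022.

\bibitem[BCK+23]{BCK} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford, \emph{A deterministic almost-linear time algorithm for minimum-cost flow}, FOCS 2023.

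\bibitem[CKL+22]{CKL} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva, \emph{Maximum flow and minimum-cost flow in almost-linear time}, FOCS 2022.

\bibitem[DF94]{DF} M.~Dyer and A.~Frieze, \emph{Random walks, totally unimodular matrices, and a randomised dual simplex algorithm}, Math. Programming \textbf{64} (1994).

\bibitem[FB22]{FB1} M.~Fanuel and R.~Bardenet, \emph{Sparsification of the regularized magnetic Laplacian with multi-type spanning forests}, arXiv preprint, 2022.

\bibitem[FB24]{FB2} M.~Fanuel and R.~Bardenet, \emph{On the number of steps of CyclePopping in weakly inconsistent $U(1)$-connection graphs}, arXiv preprint, 2024.

\bibitem[For93]{For} R.~Forman, \emph{Determinants of Laplacians on graphs}, Topology \textbf{32} (1993).

\bibitem[GBV17]{GBV} G.~Gautier, R.~Bardenet, and M.~Valko, \emph{Zonotope hit-and-run for efficient sampling from projection DPPs}, ICML 2017.

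\bibitem[GZ23]{GZ} A.~Ghosh and D.~Zakharov, \emph{The Prym variety of a dilated double cover of metric graphs}, arXiv:2303.03904.

\bibitem[HMNT93]{HMNT} D.~S.~Hochbaum, N.~Megiddo, J.~Naor, and A.~Tamir, \emph{Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality}, Math. Programming \textbf{62} (1993).

\bibitem[HKPV06]{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006).

\bibitem[JABT24]{JABT} H.~Jaquard, P.-O.~Amblard, S.~Barthelm\'e, and N.~Tremblay, \emph{Random multi-type spanning forests for synchronization on sparse graphs}, arXiv preprint, 2024.

\bibitem[KK17]{KK} A.~Kassel and R.~Kenyon, \emph{Random curves on surfaces induced from the Laplacian determinant}, Ann. Probab. \textbf{45} (2017).

\bibitem[Ken11]{Ken} R.~Kenyon, \emph{Spanning forests and the vector bundle Laplacian}, Ann. Probab. \textbf{39} (2011).

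\bibitem[LZ22]{LZ} Y.~Len and D.~Zakharov, \emph{Kirchhoff's theorem for Prym varieties}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[McD21]{McD} A.~McDonough, \emph{A family of matrix-tree multijections}, Algebr. Comb. \textbf{4} (2021).

\bibitem[Sch18]{Sch} A.~Schild, \emph{An almost-linear time algorithm for uniform random spanning tree generation}, STOC 2018.

\bibitem[ST83]{ST} D.~D.~Sleator and R.~E.~Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983).

\bibitem[Wil96]{Wil} D.~B.~Wilson, \emph{Generating random spanning trees more quickly than the cover time}, STOC 1996.

\bibitem[Zas82]{Zas} T.~Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. \textbf{4} (1982).

\end{thebibliography}

\end{document}
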